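\documentclass{amsart}

\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\cP{\mathcal{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\Lim{\mathop{\overline{\rm Lim}}\nolimits}
\newcommand\Sel{\mathop{\rm Sel}\nolimits}
\newcommand\disc{\mathop{\rm disc}\nolimits}
\newcommand\ord{\mathop{\rm ord}\nolimits}
\newcommand\leg[2]{\left(\tfrac{#1}{#2}\right)}

\title[Del Pezzo surfaces of degree one with a cuspidal fiber]{Density of rational points on almost all del Pezzo surfaces of degree one with a cuspidal fiber}
\author{Claude}
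\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salgado and van Luijk proved that a point of infinite order on an anticanonical curve of a del Pezzo surface of degree $1$ makes the rational points Zariski dense, provided that an auxiliary curve has infinitely many rational points. They deduced density for surfaces with a nodal fiber over a rational point. We consider the other kind of singular fiber. For $100\%$ of the del Pezzo surfaces of degree $1$ over $\Q$ with a cuspidal fiber over a rational point, we show that the rational points are Zariski dense, with no hypothesis on any auxiliary curve. The surfaces are ordered by the size of their coefficients, two of which grow slowly. The proof uses the average size of $2$-Selmer groups, a cancellation result for root numbers, and the recent $2$-converse theorem for elliptic curves over $\Q$.
\end{abstract}
\maketitle

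\section{Introduction}\label{intro}

Let $k$ be a field of characteristic different from $2$ and $3$. The del Pezzo surfaces of degree $1$ over $k$ are the smooth sextics
$$
y^2=x^3+F_4(z,w)x+F_6(z,w)
$$
in the weighted projective space $\P(2,3,1,1)$, where $F_i$ is a form of degree $i$. On such a surface $S$, the anticanonical map $(z:w)$ becomes an elliptic fibration once its base point is blown up, and each singular fiber has a node or a cusp. The base point is rational, but in general no way is known to produce a second rational point.

\begin{question}[{\cite[Question 1.1]{SvL}}]\label{Q:dense}
Does every del Pezzo surface of degree $1$ over an infinite field have a Zariski dense set of rational points?
\end{question}

The answer is positive when the Picard rank over $k$ exceeds $1$, because $S$ is then unirational \cite{KM}. Unirational examples of Picard rank $1$ were found by Cheltsov, Loginov, Orlov, and Prokhorov \cite{CLOP}. Other special families are treated with multisections of low genus in \cite{Ulas,DW,DJ,DSW}, and with root numbers and standard conjectures in \cite{VA,Des}.

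A criterion for arbitrary surfaces is due to Salgado and van Luijk. For a point $Q\in S(k)$ other than the base point, consider the curves in $\P(2,3,1,1)$ along which $x$ and $y$ are forms in $z,w$ of degrees $2$ and $3$. Those that have contact of order at least $5$ with $S$ at $Q$ are parametrized by an affine curve $\C_Q(5)$. For points of infinite order, their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{SvL}}]\label{SvL}
Suppose that $Q\in S(k)$ has infinite order in the group of smooth points of its fiber, and that $\C_Q(5)(k)$ is infinite. Then $S(k)$ is Zariski dense in $S$.
\end{theorem}

The difficult hypothesis is the second one, since $\C_Q(5)$ usually has genus $1$. If $S$ has a nodal fiber over a rational point, then the curves $\C_Q(5)$ with $Q$ on that fiber have two rational points at infinity. The difference of these points has infinite order for suitable $Q$, and density follows \cite[Theorem 1.4]{SvL}. On a cuspidal fiber the two points coincide \cite[Section 3]{SvL}, and this argument gives nothing. The cuspidal case includes the surfaces $y^2=x^3+g(t)$ with $g$ a monic quintic, for which Ulas \cite{Ulas} proved density on the assumption that a certain elliptic curve has positive rank.

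Our goal is to remove the hypothesis on $\C_Q(5)$ for almost all surfaces over $\Q$ with a cuspidal fiber. Consider the sextic $S\subset\P(2,3,1,1)$ whose affine part $w=1$, with $t=z$, is
\begin{equation}\label{maineq}
y^2=cx^3+f(t)x+g(t),\qquad f=bt^3+f_1t^2+f_2t+f_3,\qquad g=t^5+g_1t^4+\dots+g_5,
\end{equation}
where the coefficients are integers and $c\ne0$. Its fiber $w=0$ is cuspidal. Conversely, every del Pezzo surface of degree $1$ over $\Q$ with a cuspidal fiber over a rational point has such an equation. Indeed, once that fiber is at $w=0$, smoothness forces $\deg g=5$, and scaling $x,y,t$ makes $g$ monic and all coefficients integral.

Let $\cS(Y,X)$ be the set of equations \eqref{maineq} with
$$
|b|,|c|\le Y\qquad\mbox{and}\qquad |f_i|,|g_i|\le X^i\quad\mbox{for all } i.
$$
We say that a property holds for \emph{almost all} of the surfaces \eqref{maineq} if
$$
\lim_{Y\to\infty}\ \liminf_{X\to\infty}\ \frac{\#\{S\in\cS(Y,X): S \mbox{ has the property}\}}{\#\cS(Y,X)}=1.
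$$
The proportion then tends to $1$ whenever $Y$ tends to infinity slowly enough in terms of $X$.

\begin{theorem}\label{main}
Almost all of the surfaces \eqref{maineq} are del Pezzo surfaces of degree $1$ on which the $\Q$-points are Zariski dense.
\end{theorem}

In Section \ref{S:sections} we choose rational points $Q_1,Q_2,\dots$ on the cuspidal fiber, and show that $\C_{Q_n}(5)$ is the affine part of a cubic curve $E_n$. Theorem \ref{main} is deduced from the next statement.

\begin{theorem}\label{selmermain}
Fix $r\ge1$. For almost all of the surfaces \eqref{maineq}, there are at least $r$ integers $n$ such that $E_n$ is an elliptic curve with $E_n(\Q)[2]=0$ and $\#\Sel_2(E_n)=2$.
\end{theorem}

The deduction uses the following theorem, from a recent preprint, for $p=2$ and corank $1$. The proof of Theorem \ref{selmermain} does not depend on it.

\begin{theorem}[{\cite[Theorem 1.1]{OA}}]\label{converse}
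Let $E$ be an elliptic curve over $\Q$ and $p$ a prime. If the $\Z_p$-corank of $\Sel_{p^\infty}(E/\Q)$ is $0$ or $1$, then the rank of $E(\Q)$ equals this corank.
\end{theorem}

Combining a Selmer average, root numbers, and a converse theorem is the method of Bhargava and Skinner \cite{BSk}. Applied to a single curve $E_n$, it can only be expected to reach half of the surfaces, so we use many values of $n$ at once. In Section \ref{S:sections} we show that the $E_n$ are pairwise independent, apart from congruence conditions and real conditions. In Section \ref{S:selmer} we conclude that the average found by Bhargava and Shankar \cite{BS} gives a bound along the curves $E_n$ of almost every individual surface.

The main obstacle is that root numbers of elliptic curves are not known to be equidistributed. Quadratic twisting is the usual substitute \cite{Wong,BSk}, and the coefficient $c$ does twist $E_n$. However, the resulting signs at the primes dividing $c$ are essentially the same for all $n$. In Section \ref{S:root} we therefore weight the curves $E_n$ by the condition that an auxiliary prime $p$ divides the discriminant exactly twice. This introduces the Legendre symbol $\leg{c}{p}$ into the root number, and these symbols produce cancellation as $c$ varies. The theorems are proved in Section \ref{proofs}.

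\begin{remark}
Theorem \ref{main} falls short of Question \ref{Q:dense}, which remains open even for surfaces with a cuspidal fiber. The average over $b$ and $c$ is needed only for the root numbers. The argument does not extend to points $Q$ on a smooth fiber, for which $\C_Q(5)$ need not have a rational point at infinity.
\end{remark}

\section{Sections through the cuspidal fiber}\label{S:sections}

We write $\EE$ for the mean over $\cS(Y,X)$, and $\EE_{b,c}$ for the mean over the equations with given $b$ and $c$. The symbol $\Lim$ stands for $\limsup_{Y\to\infty}\limsup_{X\to\infty}$.

Multiplying $x$ and $y$ by $c$ turns \eqref{maineq} into
\begin{equation}\label{monic}
y^2=x^3+cf(t)x+c^2g(t).
\end{equation}
For $n\ge1$, let $Q_n$ be the point $\big((12n)^{-2}:(12n)^{-3}:1:0\big)$ of this model. It is a nonzero element of the additive group of smooth points on the cuspidal fiber, so it has infinite order.

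Set $v=144n^2$ and $\rho=cv^2$. Let $\xi$ be a variable and write $f^{[j]}=f^{(j)}(\xi)/j!$, and likewise for $g$. Thus
$$
g^{[2]}=10\xi^3+6g_1\xi^2+3g_2\xi+g_3.
$$
We define polynomials in $\xi$ by
\begin{align*}
k_i&=f^{[3-i]}+cv\,g^{[5-i]}\qquad(0\le i\le3),\\
\kappa&=k_1-\tfrac14\rho k_0^2,\\
\lambda&=2f^{[2]}-3\kappa-\rho bk_0+\tfrac32\rho k_0^2,\\
\Psi_n&=6k_0k_2+\lambda^2+3\kappa^2-3\rho k_0^2\kappa,
\end{align*}
and
\begin{equation}\label{Rn}
R_n=k_3-\tfrac1{12}\rho\Psi_n=f(\xi)+144c\big(n^2g^{[2]}-12n^4\Psi_n\big).
\end{equation}
Give $\xi$ weight $1$, give $f_i$ and $g_i$ weight $i$, and give $b,c,n$ weight $0$. Then $k_i$ has weight $i$. Hence $\Psi_n$ is a polynomial over $\Z$ in $\xi,b,c,n^2,f_i,g_i$ of weight at most $2$. In particular, the coefficient of $\xi^3$ in $R_n$ is
$$
e_n=b+1440cn^2 .
$$
Note also that $R_n\equiv f\pmod c$ for every $n$.

\begin{lemma}\label{CQ5}
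The curve $\C_{Q_n}(5)$ is isomorphic over $\Q$ to the affine curve $y^2=-3cR_n(\xi)$.
\end{lemma}
\begin{proof}
A pair of polynomials $x(t),y(t)$ of degrees $2$ and $3$ whose curve passes through $Q_n$ can be written uniquely as
$$
x=(12n)^{-2}(\tau^2+\mu),\qquad y=(12n)^{-3}(\tau^3+\alpha\tau^2+\beta\tau+\gamma),\qquad\tau=t-\xi .
$$
The contact at $Q_n$ has order at least $5$ if and only if the two sides of \eqref{monic} differ by a polynomial of degree at most $1$. After multiplication by $v^3$, the right-hand side is
$$
\tau^6+\rho k_0\tau^5+(3\mu+\rho k_1)\tau^4+\rho(b\mu+k_2)\tau^3+(3\mu^2+\rho f^{[2]}\mu+\rho k_3)\tau^2+\cdots.
$$
The coefficients of $\tau^5,\tau^4,\tau^3$ give
$$
2\alpha=\rho k_0,\qquad 2\beta=3\mu+\rho\kappa,\qquad 2\gamma=\rho(b\mu+k_2)-2\alpha\beta .
$$
The remaining condition $\beta^2+2\alpha\gamma=3\mu^2+\rho f^{[2]}\mu+\rho k_3$ becomes
$$
3\mu^2+2\rho\lambda\mu+4\rho k_3-2\rho^2k_0k_2-\rho^2\kappa^2+\rho^3k_0^2\kappa=0,
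$$
that is, $(3\mu+\rho\lambda)^2=-12\rho R_n=-3c(2v)^2R_n$.
\end{proof}

For $f=0$ and $c=v=1$, the same computation yields the curve of Ulas \cite{Ulas}.

We identify a polynomial $a_0\xi^3+a_1\xi^2+a_2\xi+a_3$ over $\Z$ with the pair $(a_0,a)$, where $a=(a_1,a_2,a_3)$, and we write $a^{(X)}=(a_1/X,a_2/X^2,a_3/X^3)$. For $n\ne n'$, we define a lattice in $\Z^3$ and a parallelepiped in $\R^6$ by
\begin{align*}
\Lambda&=144(n'^2-n^2)\,(6\Z\times3\Z\times\Z),\\
\Pi_c&=\big\{(u+144cn^2u',\,u+144cn'^2u'):u\in[-1,1]^3,\ u'\in[-6,6]\times[-3,3]\times[-1,1]\big\}.
\end{align*}

\begin{lemma}\label{pairs}
Fix $b$, $c$, and $n\ne n'$. Up to an error $O(1/X)$ in total variation, the pair $(R_n,R_{n'})$ is uniformly distributed over the pairs $\big((e_n,a),(e_{n'},a')\big)$ with
$$
a'-a\in c\Lambda\qquad\mbox{and}\qquad \big(a^{(X)},a'^{(X)}\big)\in\Pi_c .
$$
The implied constant depends on $b,c,n,n'$.
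\end{lemma}
\begin{proof}
The distribution described is exactly that of $\big(f+144cn^2g^{[2]},\,f+144cn'^2g^{[2]}\big)$. Put
$$
\tilde h=g^{[2]}-12\,\frac{n'^4\Psi_{n'}-n^4\Psi_n}{n'^2-n^2},\qquad \tilde f=R_n-144cn^2\tilde h .
$$
Then $(R_n,R_{n'})=(\tilde f+144cn^2\tilde h,\,\tilde f+144cn'^2\tilde h)$. The quotient above is a polynomial over $\Z$ of weight at most $2$. So we can write
$$
\tilde f=b\xi^3+\tilde f_1\xi^2+\tilde f_2\xi+\tilde f_3,\qquad \tilde h=10\xi^3+6\tilde g_1\xi^2+3\tilde g_2\xi+\tilde g_3,
$$
where $\tilde f_i-f_i$ and $\tilde g_i-g_i$ are polynomials over $\Z$ of weight at most $i-1$. The map $(f_i,g_i)_{i\le3}\mapsto(\tilde f_i,\tilde g_i)_{i\le3}$ is therefore a triangular bijection of $\Z^6$. On the box $|f_i|,|g_i|\le X^i$ it moves the coordinates of index $i$ by $O(X^{i-1})$, so it preserves the box up to a proportion $O(1/X)$.
\end{proof}

We will use two consequences, for fixed $b,c$ and $X\to\infty$. First, the reductions of $(R_n,R_{n'})$ modulo powers of distinct primes become independent. At a prime $\ell$, the pair $(a,a')$ becomes uniformly distributed on the subgroup of $\Z_\ell^6$ given by $a'-a\in c\Lambda\otimes\Z_\ell$. Second, the distribution of $R_n$ alone is, up to $o(1)$, a mixture of uniform distributions on translates of the box $|a_i|\le X^i$ by vectors with coordinates $O(X^i)$.

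\section{Selmer groups}\label{S:selmer}

For $R=(a_0,a)$ we set
$$
H=a_1^2-3a_0a_2,\qquad G=2a_1^3-9a_0a_1a_2+27a_0^2a_3,\qquad D(R)=a_0\disc R,
$$
so that
\begin{equation}\label{syzygy}
27a_0^2\disc R=4H^3-G^2 .
\end{equation}
If $dD(R)\ne0$, then $y^2=dR(\xi)$ defines an elliptic curve $E_R^d$, with Weierstrass equation
\begin{equation}\label{short}
y^2=x^3-27d^2Hx+27d^3G .
\end{equation}
We abbreviate $E_R=E_R^1$ and $E_n=E_{R_n}^{-3c}$. For an elliptic curve $E$ over $\Q$, let $w(E)$ be its root number and put
$$
s(E)=\min(\#\Sel_2(E),8).
$$
For equations that do not define elliptic curves, we set $s=w=0$.

\begin{lemma}\label{parity}
Let $E$ be an elliptic curve over $\Q$ with $E(\Q)[2]=0$. If $s(E)=2$, then $\Sel_{2^\infty}(E/\Q)$ has corank $1$. Otherwise, $s(E)-3+\frac72w(E)\ge\frac32$.
\end{lemma}
\begin{proof}
By the Cassels pairing \cite{Cassels}, the dimension of $\Sel_2(E)$ exceeds the corank by an even nonnegative integer. By the $2$-parity theorem \cite{Monsky}, the corank is odd exactly when $w(E)=-1$. So if $s(E)\ne2$, then either $w(E)=1$ and $s(E)\ge1$, or $w(E)=-1$ and $s(E)=8$.
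\end{proof}

Bhargava and Shankar \cite[Theorem 3.1]{BS} proved that $\#\Sel_2$ has average $3$, with respect to the height, over the curves $y^2=x^3+Ax+B$ with $(A,B)$ minimal, in a given residue class, and with a given sign of the discriminant. We need the upper bound in smaller real regions as well. We obtain it by an argument that Bhargava and Harron \cite{BH} use for shapes of number fields.

A \emph{cell} of modulus $M$ is the set of all $a\in\Z^3$ in a given class modulo $M$ for which $a^{(X)}$ lies in a given cube of $\R^3$.

\begin{prop}\label{cells}
Fix nonzero integers $a_0$ and $d$, and fix the residue class and the cube defining a cell. As $X\to\infty$, the mean of $s(E^d_{(a_0,a)})$ over the cell is at most $3+o(1)$.
\end{prop}
\begin{proof}
We first prove the same bound for the curves $y^2=x^3+Ax+B$ with $(A,B)$ in a given residue class and $(A/X^2,B/X^3)$ in a given rectangle $\Omega$. Write $(A,B)=(m^4A',m^6B')$ with $(A',B')$ minimal. Since $s$ is bounded, large $m$ contribute arbitrarily little, and we may treat each $m$ separately. We may thus restrict to minimal pairs. We also fix the sign of the discriminant, and ignore the curves with a rational point of order $2$, which have density zero.

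In \cite[Section 3]{BS}, the sum of $\#\Sel_2-1$ over such a family is expressed as a weighted count of the ${\rm GL}_2(\Z)$-classes of irreducible integral binary quartic forms that are not negative definite. The invariants of the forms are fixed multiples of $A$ and $B$. The weight is a product $\phi=\prod_\ell\phi_\ell$ of invariant $\ell$-adic functions with values in $[0,1]$, each locally constant outside a closed set of measure zero.

We use the following results of \cite[Section 2]{BS}. For each real type of quartic, the classes of height less than $T^6$ are represented in $T\mathcal F$, for a fixed region $\mathcal F$ of finite volume. The invariants map Lebesgue measure on $\mathcal F$ to a constant multiple of Lebesgue measure on its image. The number of irreducible classes, weighted by an invariant periodic function $\psi\ge0$, is asymptotic to ${\rm vol}(T\mathcal F)$ times the mean of $\psi$. The same holds for the weight $\phi$, with $\prod_\ell\int\phi_\ell$ in place of the mean.

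Take for $T$ a large fixed multiple of $X$, and divide $\mathcal F$ into the part lying over $\Omega$ and its complement. In a dilate of a bounded region, lattice points are equidistributed in residue classes, and those that are reducible or have a nontrivial stabilizer in ${\rm PGL}_2(\Z)$ are negligible. Exhausting each of the two parts by bounded regions, we find that each has at least the $\psi$-weighted number of classes predicted by its volume, up to $o(T^5)$. The total is as predicted, so equality holds for both parts.

Now $\phi$ is bounded above by invariant periodic functions whose mean is arbitrarily close to $\prod_\ell\int\phi_\ell$. So the share of the $\phi$-weighted count that lies over $\Omega$ is asymptotically at most the share of $\Omega$ in the area, which is also its share of the curves. By \cite[Theorem 3.1]{BS}, the mean of $\#\Sel_2-1$ over $\Omega$ is at most $2+o(1)$, as claimed.

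We return to the cell, and map it to pairs $(A,B)$ by \eqref{short}. The triple $(a_1,A,B)$ determines $a$. It comes from the cell if and only if it satisfies congruence conditions to a fixed modulus and $(a_1/X,A/X^2,B/X^3)$ lies in a fixed bounded semialgebraic set. The number of points of the cell above $(A,B)$ is therefore
$$
X\,\nu(A,B)\,\nu_\infty(A/X^2,B/X^3)+O(1),
$$
where $\nu\ge0$ is periodic and $\nu_\infty\ge0$ is Riemann integrable with compact support. Only $O(X^5)$ pairs $(A,B)$ occur, so the proposition follows from the bound for rectangles.
\end{proof}

\begin{prop}\label{concentration}
Let $\omega\colon\Z^4\to[0,K]$ be periodic, let $N\ge1$, and set
$$
U=\frac1N\sum_{n=1}^N\omega(R_n)\big(s(E_n)-3\big).
$$
Then the $\Lim$ of the proportion of equations with $U>\frac14$ is $O(K^2/N)$, with an absolute implied constant.
\end{prop}
\begin{proof}
The pairs $(b,c)$ with $e_n=0$ for some $n\le N$ have proportion $O(N/Y)$. Fix any other pair. Let $M$ be a common multiple of the period of $\omega$ and of the numbers $864c(n'^2-n^2)$ with $n<n'\le N$. Partition $\Z^3$ into cells of modulus $M$, using cubes of side $\delta$. Let $\bar s_n$ be the mean of $s(E^{-3c}_{(e_n,a)})$ over the cell containing $R_n$. The number of cells that occur is bounded independently of $X$, so Proposition \ref{cells} gives $\bar s_n\le3+o(1)$ uniformly. Hence
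$$
U\le\frac1N\sum_{n=1}^Nu_n+o(1),\qquad\mbox{where}\quad u_n=\omega(R_n)\big(s(E_n)-\bar s_n\big).
$$

As a function of $R_n$, the quantity $u_n$ has sum zero over every cell, and $|u_n|\le8K$. For $n\ne n'$ we have $M\Z^3\subset c\Lambda$. So the set of pairs in Lemma \ref{pairs} is a union of products of two cells, apart from a proportion $O(\delta)$ near the boundary of $\Pi_c$. This gives $\EE_{b,c}(u_nu_{n'})=O(\delta)+o(1)$, and thus
$$
\EE_{b,c}\Big(\frac1N\sum_nu_n\Big)^2\le\frac{64K^2}N+O(\delta)+o(1),
$$
where the constant in $O(\delta)$ depends on $b,c,K,N$. Apply Chebyshev's inequality, let $X\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{Root numbers in a twist}\label{S:root}

For a place $\ell$ of $\Q$, let $w_\ell$ denote the local root number and $(\,\cdot\,,\cdot\,)_\ell$ the Hilbert symbol. When $dD(R)\ne0$, we put
$$
\varepsilon_\ell(R,d)=w_\ell(E_R^d)\,w_\ell(E_R)\,\big(d,D(R)\big)_\ell .
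$$
By Hilbert reciprocity,
\begin{equation}\label{twist}
w(E_R^d)=w(E_R)\prod_\ell\varepsilon_\ell(R,d).
\end{equation}
The sign $\varepsilon_\ell(R,d)$ depends on $d$ only through its square class in $\Q_\ell$. It is locally constant in $R$ for the $\ell$-adic topology, because local root numbers are \cite[Section 3]{DD}. At the real place it depends only on the signs of $d$ and $D(R)$.

For a prime $p\ge5$, let $T_p$ be the set of all $R$ with $p\nmid a_0H$ and $\ord_p(\disc R)=2$. It is defined by congruences modulo $p^3$.

\begin{lemma}\label{local}
Let $\ell\ge5$ be prime and $d$ a nonzero integer. Write $D=D(R)$.
\begin{enumerate}
\item If $\ell\nmid D$, then $\varepsilon_\ell(R,d)=\leg{-D}{\ell}^{\ord_\ell d}$.
\item If $\ell\nmid d$ and $\ord_\ell D=1$, then $\varepsilon_\ell(R,d)=1$.
\item If $\ell\nmid d$ and $R\in T_\ell$, then $\varepsilon_\ell(R,d)=\leg{d}{\ell}$.
\end{enumerate}
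\end{lemma}
\begin{proof}
The local root number is $1$ for good or nonsplit multiplicative reduction, $-1$ for split multiplicative reduction, and $\leg{-1}{\ell}$ for a ramified quadratic twist of a curve with good reduction \cite{Rohrlich}. The model $y^2=x^3+a_1x^2+a_0a_2x+a_0^2a_3$ of $E_R$ has discriminant $16a_0D$ and $c_4=16H$. This gives (1).

In case (2) we have $\ell\nmid H$. If $\ell\nmid a_0$, this follows from \eqref{syzygy}. If $\ell\mid a_0$, it follows from $H\equiv a_1^2$ and $\disc R\equiv a_1^2(a_2^2-4a_1a_3)\not\equiv0\pmod\ell$. So the reduction is multiplicative in both (2) and (3), and $\varepsilon_\ell(R,d)=\leg{d}{\ell}^{1+\ord_\ell D}$.
\end{proof}

If $p\nmid a_0$ and $a$ is uniform in $\Z_p^3$, then $(H,G)$ is uniform in $\Z_p^2$. By \eqref{syzygy}, the probability that $R\in T_p$ is then
$$
\mu_p=\frac{p-1}{2p}\cdot\frac{2(p-1)}{p^3}=\frac{(p-1)^2}{p^4}.
$$
Let $\omega_p$ be $\mu_p^{-1}$ times the indicator function of $T_p$.

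\begin{lemma}\label{weights}
Fix $b$, $c$, integers $n\ne n'$, and distinct primes $p,p'\ge5$. As $X\to\infty$, the following statements hold.
\begin{enumerate}
\item The mean $\EE_{b,c}\,\omega_p(R_n)$ tends to $1$ if $p\nmid e_n$, and is $0$ otherwise.
\item We have $\EE_{b,c}\big(\omega_p(R_n)\omega_{p'}(R_{n'})\big)\le1+o(1)$.
\item We have $\EE_{b,c}\big(\omega_p(R_n)\omega_p(R_{n'})\big)\le4\gcd\big(p^2,c(n^2-n'^2)\big)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from Lemma \ref{pairs}. For (3), let $p^j$ be the greatest common divisor in the statement. Given $a$, $a_1'$, and $a_2'$ in $\Z_p$, the coefficient $a_3'$ modulo $p^2$ is uniform on a class modulo $p^j$. By \eqref{syzygy}, the condition $R_{n'}\in T_p$ confines it to at most two classes modulo $p^2$. The limit of the mean is therefore at most $2p^{j-2}/\mu_p\le4p^j$.
\end{proof}

\begin{lemma}\label{sieve}
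Fix $n$ and $L\ge5$. The $\Lim$ of the proportion of equations for which $\ell^2\mid cD(R_n)$ for some prime $\ell>L$ is $O(1/L)$.
\end{lemma}
\begin{proof}
We have $cD(R_n)=ce_n\disc R_n$. We may ignore the equations for which $e_n$, $H$, or $\disc R_n$ vanishes. There are three cases.

If $\ell^2\mid ce_n$, then $\ell^2\mid c$, or $\ell^2\mid e_n$, or $\ell$ divides both $b$ and $c$. Since $e_n=b+1440cn^2=O(Y)$, this happens for some $\ell>L$ for a proportion $O(1/L)+o(1)$ of the pairs $(b,c)$, as $Y\to\infty$.

Suppose next that $\ell\mid ce_n$ and $\ell\mid\disc R_n$. For every $a_0$, the discriminant is a nonzero polynomial in $a$ modulo $\ell$. So for fixed $b,c$ this case has limiting proportion $O(\sum1/\ell)$, where $\ell$ runs over the prime divisors of $ce_n$ larger than $L$. The mean of this sum over $b,c$ is $O(1/L)+o(1)$.

Finally, fix $b,c$ and suppose that $\ell\nmid e_n$ and $\ell^2\mid4H^3-G^2$. If $\ell\nmid H$, then $\ell=O(X^3)$, and $a_3$ lies in at most two classes modulo $\ell^2$ once $a_1,a_2$ are given. Summing $2/\ell^2+O(X^{-3})$ over these primes gives $O(1/L)+o(1)$. If $\ell\mid H$, then $\ell=O(X^2)$ and $\ell\mid G$, so $a_1$ determines $a_2$ and $a_3$ modulo $\ell$. Summing $(1/\ell+X^{-2})(1/\ell+X^{-3})$ again gives $O(1/L)+o(1)$.
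\end{proof}

The next proposition is the key step. Its proof uses nothing about the untwisted root numbers $w(E_R)$ except that they are bounded and depend only on $R$.

\begin{prop}\label{correlation}
Let $p,p'\ge5$ be distinct primes that do not divide $n^2-n'^2$. Then
$$
\Lim\Big|\EE\big(\omega_p(R_n)\,\omega_{p'}(R_{n'})\,w(E_n)\,w(E_{n'})\big)\Big|=O\Big(\frac1{\sqrt p}+\frac1{p'}\Big),
$$
with an absolute implied constant.
\end{prop}
\begin{proof}
Put $d=-3c$. Choose $L>\max(p,p')$, and let $\Sigma$ consist of the real place and the primes $\ell\le L$ other than $p$. Write $\varepsilon_\Sigma=\prod_{\ell\in\Sigma}\varepsilon_\ell$.

\smallskip
\noindent{\bf Step 1}: \emph{Extracting a Legendre symbol.}
Suppose that no prime $\ell>L$ has its square dividing $cD(R_n)$ or $cD(R_{n'})$. We claim that $\varepsilon_\ell(R_n,d)=\varepsilon_\ell(R_{n'},d)$ for all $\ell>L$. If $\ell\nmid c$, then both signs are $1$ by Lemma \ref{local}. If $\ell\mid c$, then $D(R_n)$ and $D(R_{n'})$ are prime to $\ell$, and they are congruent modulo $\ell$ by \eqref{Rn}, so Lemma \ref{local}(1) applies. By Lemma \ref{sieve}, we may therefore omit the primes $\ell>L$ from \eqref{twist}, with an error that tends to $0$ as $L\to\infty$.

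By Lemma \ref{weights}(2), the values of $c$ divisible by $p$ or $p'$ contribute $O(1/p+1/p')$. For the other values, we have $c\Lambda\otimes\Z_\ell=\Z_\ell^3$ for $\ell=p,p'$, so $R_n$ and $R_{n'}$ are independent at these two primes. Moreover, $\varepsilon_p(R_n,d)=\leg dp$ whenever $\omega_p(R_n)\ne0$. We also have $\varepsilon_p(R_{n'},d)=1$ unless $p\mid e_{n'}\disc R_{n'}$, and by independence this exception contributes $O(1/p)$. It remains to bound the mean, over the equations with $p'\nmid c$, of
\begin{equation}\label{reduced}
\leg dp\cdot\omega_p(R_n)\,\varepsilon_\Sigma(R_n,d)\,w(E_{R_n})\cdot\omega_{p'}(R_{n'})\,\varepsilon_\Sigma(R_{n'},d)\,w(E_{R_{n'}}).
\end{equation}

\smallskip
\noindent{\bf Step 2}: \emph{The limit in $X$.}
Fix $Y$, and take a sequence of values of $X$ along which the upper limit is attained. Embed $\Z^3$ in $\mathbb G=\R^3\times\widehat\Z^3$ by $a\mapsto(a^{(X)},a)$. The measure that gives mass $X^{-6}$ to each point converges vaguely to Haar measure. Pass to a subsequence along which, for every integer $e$, the signed measure with masses $X^{-6}w(E_{(e,a)})$ converges as well. Its limit has a density $W_e$ with $|W_e|\le1$.

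Products of two of these signed measures converge on $\mathbb G^2$ to the products of the limits. They are dominated by measures converging to Haar measure, so we may test them against any bounded function of compact support that is continuous almost everywhere. This applies to the product of the weights, the signs $\varepsilon_\Sigma$, and the indicator function of the conditions in Lemma \ref{pairs}.

Let $B_e$ be the function on $\mathbb G$ obtained from $\omega_p\,\varepsilon_\Sigma\,W_e$ by averaging over the coordinates at $p$ and $p'$. Here $\omega_p$ and $\varepsilon_\Sigma$ are evaluated on cubics with leading coefficient $e$. Define $B'_e$ in the same way with $\omega_{p'}$, and put $B_0=B_0'=0$. The weights have mean at most $1$, so $|B_e|,|B_e'|\le1$. These functions depend on $c$ only through its square classes at the places in $\Sigma$. By Lemma \ref{pairs}, the mean $\EE_{b,c}$ of \eqref{reduced} converges to
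\begin{equation}\label{limit}
\leg dp\int_{(u,u')\in\Pi_c}\ \int_{z\in\widehat\Z^3}\ \int_{h\in c\Lambda\otimes\widehat\Z}B_{e_n}(u,z)\,B'_{e_{n'}}(u',z+h),
\end{equation}
where all three integrals are taken with respect to uniform probability measures. If $p\mid c$, then \eqref{reduced} and \eqref{limit} are both zero.

\smallskip
\noindent{\bf Step 3}: \emph{The mean over $b$ and $c$.}
Let $\delta>0$ be small. Let $M$ be a high power of the product of the primes in $\Sigma$, so that $p\nmid M$ and $p'\mid M$. After discarding a proportion $O(\sqrt\delta)$ of the values of $c$, we can divide the others into blocks $J$ with the following properties. Each block is a residue class modulo $M$ in an interval of length $\delta Y$. On it we have $|c|\ge\sqrt\delta\,Y$, and the square classes of $c$ at the places in $\Sigma$ are constant.

Fix a block $J$ whose elements are prime to $p'$, and fix $c_0\in J$. The functions $B_e,B_e'$ are the same for all $c\in J$. Replacing $\Pi_c$ by $\Pi_{c_0}$ changes \eqref{limit} by $O(|c/c_0-1|)=O(\sqrt\delta)$. As $b$ varies, $e=e_n$ runs through an interval of integers. We may replace it by the interval $I$ belonging to $c_0$, at a cost $O(n^2\delta)$. We have $e_{n'}=e+mc$ with $m=1440(n'^2-n^2)$. For small $\delta$, all these values lie in an interval $I'$ with $\#I'\le2\,\#I$.

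Now fix $(u,u')$, and expand $B_e(u,\cdot)$ and $B'_e(u',\cdot)$ in characters $\theta$ of $\widehat\Z^3$, with coefficients $\beta_e(\theta)$ and $\beta'_e(\theta)$. Only characters of order prime to $p$ occur, because we averaged over the coordinates at $p$. The character $\theta$ is trivial on $c\Lambda$ if and only if $c$ is divisible by the order $q(\theta)$ of $\theta|_\Lambda$. The quantity to be bounded is thus
\begin{equation}\label{bilinear}
\frac1{\#I\,\#J}\sum_\theta\ \sum_{e\in I}\ \sum_{c\in J,\ q(\theta)\mid c}\leg{-3c}p\,\beta_e(\bar\theta)\,\beta'_{e+mc}(\theta).
\end{equation}

The values of $c$ in the inner sum form an arithmetic progression whose difference is prime to $p$. Expand the Legendre symbol by means of Gauss sums. The resulting geometric sums have frequencies that are $1/p$-spaced modulo $1$. So for every real $\vartheta$ and every $\theta$ that occurs,
$$
\Big|\sum_{c\in J,\ q(\theta)\mid c}\leg{-3c}p\exp(2\pi ic\vartheta)\Big|\le\frac{\#J+O(p\log p)}{\sqrt p}.
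$$
By Parseval's identity on $\Z$, the double sum over $e$ and $c$ in \eqref{bilinear} is at most this bound times
$$
\Big(\sum_{e\in I}|\beta_e(\bar\theta)|^2\Big)^{1/2}\Big(\sum_{e\in I'}|\beta'_e(\theta)|^2\Big)^{1/2}.
$$
We sum over $\theta$ using the Cauchy--Schwarz inequality, together with $\sum_\theta|\beta_e(\theta)|^2\le1$ and $\sum_\theta|\beta'_e(\theta)|^2\le1$. It follows that \eqref{bilinear} has absolute value at most
$$
\sqrt{2/p}\,\big(1+O(p\log p/\#J)\big).
$$
This bound does not depend on $(u,u')$ or on the functions $W_e$, and $\#J\to\infty$ as $Y\to\infty$. We finish by letting $Y\to\infty$, then $\delta\to0$, and then $L\to\infty$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{selmermain}]
Let $j\ge3$, and let $\cP$ be a set of $j$ primes, all larger than $j^2$. Put $\omega=j^{-1}\sum_{p\in\cP}\omega_p$, and let $K$ be the maximum of $\omega$. Let $N$ be a multiple of $\prod_{p\in\cP}p^2$. Define $U$ as in Proposition \ref{concentration}, and set
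$$
\Theta=\frac1N\sum_{n=1}^N\omega(R_n),\qquad V=\frac1N\sum_{n=1}^N\omega(R_n)\,w(E_n).
$$
We claim that
\begin{equation}\label{moments}
\Lim\EE\big((\Theta-1)^2\big)+\Lim\EE\big(V^2\big)=O\Big(\frac1j+\frac{K^2}N\Big),
\end{equation}
with an absolute implied constant.

Expand $\Theta^2$ and $V^2$ as means over $p,p'\in\cP$ and $n,n'\le N$. The terms with $n=n'$ contribute at most $K^2/N$. For the terms with $n\ne n'$ and $p=p'$, we use Lemma \ref{weights}(3) and
$$
\gcd\big(p^2,c(n^2-n'^2)\big)\le\gcd(p^2,c)\,\gcd(p^2,n-n')\,\gcd(p^2,n+n').
$$
The three factors on the right are independent, and each has mean at most $3$. These terms therefore contribute $O(1/j)$.

By Lemma \ref{weights}(2), the remaining terms contribute at most $1$ to $\Lim\EE(\Theta^2)$. By Lemma \ref{weights}(1), the iterated limit of $\EE\,\Theta$ exists and is at least $1-j^{-2}$. This proves the claim for $\Theta$.

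For $V$, the remaining terms in which $p$ or $p'$ divides $n^2-n'^2$ have proportion at most $4/j^2$, and each is bounded by $1$ in the limit. All the others are $O(1/j)$ by Proposition \ref{correlation}. This proves \eqref{moments}.

For fixed $b,c$ with $e_n\ne0$, the cubic $R_n$ is irreducible modulo a prime $\ell\nmid e_n$ with limiting probability at least $1/4$, independently for different $\ell$. So for almost all equations, $R_1,\dots,R_N$ are irreducible cubics. Then $E_1,\dots,E_N$ are elliptic curves without rational points of order $2$.

By \eqref{moments} and Proposition \ref{concentration}, outside a set of equations whose proportion has $\Lim$ at most $O(1/j+K^2/N)$, we have in addition
$$
\Theta\ge\tfrac12,\qquad V\le\tfrac1{10},\qquad U\le\tfrac14 .
$$
For such an equation, let $r'$ be the number of $n\le N$ with $s(E_n)=2$. For these $n$ we have $s(E_n)-3+\frac72w(E_n)\ge\frac32-6$, and for the other $n$ we apply Lemma \ref{parity}. This gives
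$$
\frac35\ \ge\ U+\frac72V\ \ge\ \frac32\Theta-\frac{6Kr'}N\ \ge\ \frac34-\frac{6Kr'}N,
$$
so $r'\ge N/(40K)$. Since $K$ does not depend on $N$, we have $r'\ge r$ when $N$ is large. Letting $N\to\infty$ and then $j\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every surface \eqref{maineq} is smooth along $w=0$, because $c\ne0$ and $g$ has degree $5$. When the other coefficients are fixed, the affine part is smooth for all but finitely many values of $g_5$, by generic smoothness. So for each $b,c$ the singular surfaces lie in a proper closed subset of the space of coefficients, and almost all of the surfaces are del Pezzo surfaces of degree $1$.

By Theorem \ref{selmermain} and Lemma \ref{parity}, for almost all of them there is an $n$ such that $\Sel_{2^\infty}(E_n/\Q)$ has corank $1$. Theorem \ref{converse} shows that $E_n(\Q)$ is infinite, and hence so is $\C_{Q_n}(5)(\Q)$, by Lemma \ref{CQ5}. As $Q_n$ has infinite order on its fiber, Theorem \ref{SvL} shows that $S(\Q)$ is Zariski dense in $S$.
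\end{proof}

\end{document}
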